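\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
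\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\uPi}{\underline{\Pi}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\AF}{AF}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Asai--Flach Euler system and torsion zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one non-zero Asai--Flach class forces the $p$-adic regulator of an Asai motive over $\Qp$ to be surjective, provided the motive has full monodromy and its local $L$-factor has no pole at the point in question. Using the interpolation of these classes in Hida families, we deduce surjectivity for almost all members of a non-CM Hida family at a split prime. In parallel weight $2$ this proves that the corresponding part of the Chow group of zero-cycles of a Hilbert modular surface over a $p$-adic field has finite $p$-primary torsion.
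\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Loeffler and Sheth \cite{LS25} have interpolated the Asai--Flach Euler system of \cite{LLZ18} in Hida families, and Grossi--Loeffler--Zerbes \cite{GLZ25} have used the interpolation to bound Selmer groups. The Bloch--Kato conjectures also predict that the group $H^1_g$ is \emph{spanned by motivic classes}. In this article we apply the same families to the local form of that prediction.

For a smooth projective surface $X$ over a finite extension $K$ of $\Qp$, the question is whether the regulator
\begin{equation}\label{eq:reg}
 \reg_X : \CH^2(X,1)\otimes\Qp \longrightarrow H^1_g\big(K, H^2(X_{\overline K},\Qp(2))\big)
\end{equation}
is onto. Its cokernel controls the $p$-primary torsion in $\CH_0(X)$. Over $\QQ$, Langer and Saito \cite{LaS96} exploited this for the square of an elliptic curve, using the elements of Flach \cite{Fla92} and Mildenhall \cite{Mil92}; the general formalism is due to Saito and Sato \cite{SS10}. Langer \cite{Lan00} studied similar elements on Hilbert modular surfaces through their boundaries in the special fibres.

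Over a $p$-adic field the target of \eqref{eq:reg} contains the large subspace $H^1_f$, which boundaries do not detect. Asakura and Saito \cite{AS07} showed that surjectivity, and finiteness of torsion, both fail for generic surfaces of degree at least $5$. They are still expected for surfaces defined over number fields, and the first example with $p_g>0$, an elliptic K3 surface, was found by Asakura and Sato \cite{AS13}. We know of no earlier result of this kind for an irreducible Asai motive. There $H^1_f$ has dimension $3$, whereas the $L$-function has a simple zero and so accounts for only one class. We shall show that if this one class is non-zero, the other members of the Euler system supply all three dimensions.

\subsection{Overview of results}

Let $p$ be odd. Our first result says that a non-zero Euler system cannot satisfy too strong a local condition.

\begin{lettertheorem}[Theorem \ref{thm:span}]
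Let $V$ be an irreducible $p$-adic representation of $\Gal(\Qbar/\QQ)$, pure of weight $\ne-1$, such that the derived Lie algebra of the image contains an invertible endomorphism. Let $(z_m)$ be an Euler system for $V$ with $z_1\ne0$. Then the localizations at $p$ of its classes over fields in which $p$ splits completely span a subspace of $H^1(\Qp,V)$ of dimension greater than $h^0(\Qp,V)+h^0(\RR,V)$.
\end{lettertheorem}

Now let $F$ be real quadratic, and let $\Pi$ be generated by a Hilbert newform over $F$ of weight $(k_1+2,k_2+2)$. We call $\Pi$ \emph{non-degenerate} if it is not CM and is not a twist of its $\Gal(F/\QQ)$-conjugate. For $0\le j\le\min(k_1,k_2)$ and a Dirichlet character $\chi$, there is an Asai--Flach class $\AF(\Pi,j,\chi)\in H^1(\QQ,V)$, where $V$ is the corresponding twist of the dual Asai representation. Put $e(V)=\dim D_{\mathrm{cris}}(V^*(1))^{\varphi=1}$. This is zero unless the local $L$-factor of $V^*(1)$ at $p$ has a pole at $s=0$.

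\begin{lettertheorem}[Theorem \ref{thm:surj}]
If $\Pi$ is non-degenerate and $\AF(\Pi,j,\chi)\ne0$, then the regulators of motivic classes defined over $\Qp$ span a subspace of $H^1_g(\Qp,V)$ of codimension at most $e(V)$.
\end{lettertheorem}

There is no condition here on the splitting of $p$ in $F$, or on the level or slope of $\Pi$ at $p$. The class is only required to be non-zero globally.

We verify this hypothesis by variation in families. For an abelian group $A$, write $V_pA=\Qp\otimes\varprojlim A[p^n]$. The $p$-primary torsion of $\CH_0(X)$ is finite if and only if $V_p\CH_0(X)=0$.

\begin{lettertheorem}[Theorem \ref{thm:main}]
Suppose that $p$ splits in $F$. Let $\II$ be the Hida family through a non-CM ordinary newform whose level is prime to $p$ and does not divide $6\Delta_F$, and let $K=\Qp(\mu_{p^m})$ with $m\ge0$. For every point $P$ of weight $(2,2)$ outside a proper closed subset of $\Spec\II$, with associated representation $\Pi_P$ and compactified Hilbert modular surface $X$, the regulator \eqref{eq:reg} for $X_K$ is surjective on the $\Pi_P$-part, and
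\[ \big(V_p\CH_0(X_K)\big)_{\Pi_P}=0. \]
\end{lettertheorem}

The excluded points lie above $O(p^{2n})$ of the $p^{3n}$ weight characters whose wild part has order dividing $p^n$. Theorem \ref{thm:main} also gives surjectivity for almost all higher weights and twists at level prime to $p$.

These results fall short of finiteness for an entire surface. In particular, we cannot decide whether $\AF(\Pi,0,\chi)\ne0$ for a prescribed form of weight $(2,2)$. The conjectured injectivity of the global $p$-adic regulator would give this whenever the underlying motivic class is non-zero.

Theorem A is an analogue of the fact that there are no Kolyvagin systems in core rank $0$ \cite{MR04}, and it shows that the numerology of \cite{LZ20} is sharp. Its proof evaluates a cochain on a commutator. We take this device from Xu \cite{Xu26}, who uses it to prove the weak Leopoldt property and attributes it to manuscripts of OpenAI and of Fan--Wan. What is new here is its use with an unknown local condition at $p$, in order to produce cycles.

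\section{Background on Hilbert modular surfaces}

\subsection{Notation}

Let $E$ be a finite extension of $\Qp$ with integers $\cO$; we enlarge it when necessary. For a finite set $S\ni p$ of primes, $G_S$ is the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$. Frobenius elements are arithmetic. We write $V^\vee=V^*(1)$ and $h^0=\dim H^0$.

For a de Rham representation $V$, the group $H^1_g(K,V)$ is the annihilator of $H^1_e(K,V^\vee)$, the image of the Bloch--Kato exponential, and
\begin{equation}\label{eq:dimg}
 \dim H^1_g(\Qp,V)=h^0(\Qp,V)+\dim D_{\mathrm{dR}}(V)/\Fil^0+e(V).
\end{equation}
See \cite[\S3.8]{BK90}. Regulators of motivic classes over $K$ lie in $H^1_g$ by \cite[Theorem B]{NN16}.

Our other notation is that of \cite{LS25}. Thus $G=\operatorname{Res}_{F/\QQ}\GL_2$, the subgroup with rational determinant is $G^*$, and $\lambda=(k_1,k_2,t_1,t_2)$ is a weight with $k_1+2t_1=k_2+2t_2$. The surfaces $Y_G(U)$ and $Y_1^*(\fN)$ are Shimura varieties for $G$ and $G^*$, all levels being sufficiently small.

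\subsection{Asai Galois representations}

Let $\Pi$ be cuspidal of weight $\lambda$, with Asai representation $M_E(\Pi)$. The \emph{$\Pi$-part} of a Hecke module means its localization, after tensoring with $E$, at the spherical eigensystem of the contragredient $\check\Pi$. The $\Pi$-part of $H^i(Y_G(U)_{\Qbar},\sH^{[\lambda]}(2))$ vanishes for $i\ne2$. For $i=2$ it is $M_E(\Pi)^*\otimes\check\Pi_f^U$, and the full Hecke algebra of level $U$ acts absolutely irreducibly on the second factor. The Galois constituents of the non-cuspidal part of the cohomology are characters; see \cite{HLR86}.

Fix $0\le j\le\min(k_1,k_2)$ and a Dirichlet character $\chi$, and put
\[ h=t_1+t_2+j,\qquad V=M_E(\Pi)^*(-h)\otimes\chi. \]

\begin{lemma}\label{lem:asai}
The representation $V$ is pure of weight $\le-2$ and de Rham at $p$, with $h^0(\RR,V)=2$ and $\dim D_{\mathrm{dR}}(V)/\Fil^0=3$. If $\Pi$ is non-degenerate, then $V$ is absolutely irreducible on every open subgroup, and the derived Lie algebra of its image contains an invertible endomorphism.
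\end{lemma}

\begin{proof}
The weight is $2j-k_1-k_2-2$, and the Hodge filtration jumps at $j$, $j-k_1-1$, $j-k_2-1$ and $j-k_1-k_2-2$. Let $\rho$ be the two-dimensional representation attached to $\Pi$, and $\rho^\sigma$ its conjugate. Both are odd, so complex conjugation has trace $0$ on $\rho\otimes\rho^\sigma$.

If $\Pi$ is not CM, the Zariski closure of the image of $\rho$ contains $\SL_2$. By Goursat's lemma, that of $(\rho,\rho^\sigma)$ contains $\SL_2\times\SL_2$ unless the two projective representations are conjugate, that is, unless $\rho^\sigma$ is a twist of $\rho$. So in the non-degenerate case the derived Lie algebra spans $\mathfrak{sl}_2\times\mathfrak{sl}_2$ over $\Qbar_p$. This algebra acts irreducibly on $V$, and the determinant is not identically zero on it.
\end{proof}

\subsection{Asai--Flach classes}\label{sect:AF}

We need only a weak form of the Euler system relations.

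\begin{definition}\label{def:ES}
Let $T$ be a lattice in a representation of $G_S$. Let $M/\QQ$ be a finite Galois extension, and $\cP$ the set of primes outside $S$ which split completely in $M$. An \emph{Euler system} for $T$ is a family of classes $z_m\in H^1(\QQ(\mu_m),T)$, indexed by squarefree products $m$ of primes in $\cP$ and unramified outside $S$ and $m$, such that
\[ \cores(z_{m\ell})=u_\ell\, z_m\qquad\text{for }\ell\in\cP,\ \ell\equiv1\bmod m, \]
where $u_\ell\in\cO$ satisfies $u_\ell\equiv\pm\det(1-\Frob_\ell\mid T)\bmod(\ell-1)$.
\end{definition}

A \emph{level datum} is a triple $(U,\fN,r)$ such that $U$ contains $\{g\in U_1^*(\fN):\det g\equiv1\bmod r\}$. As in \cite[Proposition 5.1.2]{LS25}, it gives a finite morphism
\[ \jmath: Y^*:=Y_1^*(\fN)\times_\QQ\QQ(\mu_r)\longrightarrow Y:=Y_G(U)\times_\QQ\QQ(\mu_r). \]
We regard both sides as varieties over $\QQ$. The $\Pi$-part of $H^2(Y_{\Qbar},\sH^{[\lambda]}(2-h))$ is the sum, over characters $\chi$ modulo $r$, of the spaces $V\otimes\check\Pi_f^U$. We call these the $(\Pi,\chi)$-parts.

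Fix $\chi$ and a non-zero linear form on $\check\Pi_f^U$. For a field $k$ of characteristic $0$, let $H^3_{\mot}(k)$ denote the motivic cohomology in degree $3$ of $Y^*_k$ with coefficients in the relative motive $\operatorname{TSym}^{[k_1,k_2]}\sH(2-j)$ of \cite{LLZ18}, with scalars extended to $E$. Composing the \'etale regulator, $\jmath_*$, the Hochschild--Serre isomorphism on $\Pi$-parts, and the projection to $V$, we obtain
\[ \reg_k: H^3_{\mot}(k)\longrightarrow H^1(k,V). \]
These maps commute with restriction and with norms.

\begin{proposition}[Lei--Loeffler--Zerbes]\label{prop:ES}
If $\Pi$ is non-degenerate, there is an Euler system $(z_m)$ for a lattice in $V$, with $z_m$ in the image of $\reg_{\QQ(\mu_m)}$, given by the Asai--Flach classes of conductor $mr$.
\end{proposition}

\begin{proof}
Fix $c>1$ prime to $6pr\fN$. Let $S$ contain the primes dividing $cpr\Delta_F\operatorname{Nm}(\fN)$ and those at which $U$ is ramified. Let $M$ be the compositum of $\QQ(\mu_r)$ and the narrow Hilbert class field of $F$. We take the $c$-smoothed Asai--Flach classes of \cite{LLZ18}. They are motivic, they are unramified outside $S$ and $m$, and their denominators are bounded independently of $m$.

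For $\ell$ splitting into narrowly principal primes, the norm relation of \cite[\S\S3--4]{LLZ18} holds with a factor congruent modulo $\ell-1$ to $-\sigma_\ell P_\ell(\sigma_\ell^{-1})$. Here $P_\ell$ is the Asai Euler factor and $\sigma_\ell\in\Gal(\QQ(\mu_{mr})/\QQ)$ is the Frobenius. (See also \cite{Gro20}.) If $\ell\equiv1\bmod mr$ then $\sigma_\ell=1$, and $P_\ell(1)\equiv\det(1-\Frob_\ell\mid V)\bmod(\ell-1)$.

Finally, $H^0(\QQ^{\mathrm{ab}},V/T)$ is finite by Lemma \ref{lem:asai}. So after scaling by a fixed power of $p$, the classes are integral and the relations hold integrally.
\end{proof}

We write $\AF(\Pi,j,\chi)$ for the image of $z_1$ in $H^1(\QQ,V)$. It depends on $c$, the level datum and the linear form, and any choice is allowed below.

\section{Zero-cycles and regulators}

\subsection{The Tate module of the Chow group}

The next result is of the type proved in \cite{LaS96,SS10}. Our surfaces will have bad reduction, so we include a proof which does not depend on the reduction type.

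\begin{proposition}\label{prop:bloch}
Let $X$ be a smooth projective surface over a finite extension $K$ of $\Qp$, with $H^1(X_{\overline K},\Qp)=0$. Then there is an injection
\[ V_p\CH_0(X)\hookrightarrow\coker(\reg_X), \]
compatible with correspondences.
\end{proposition}

\begin{proof}
Put $H=H^2(X_{\overline K},\Qp)$. The odd Betti numbers vanish, so $H^3(X,\Qp(i))=H^1(K,H(i))$. Under this identification, the cup product between $i=1$ and $i=2$ is local Tate duality.

Let $N_n\subset H^3(X,\mu_{p^n}^{\otimes2})$ be the subgroup of classes supported on a curve. The theorem of Merkurjev--Suslin \cite{MS82} identifies $N_n$ with $H^3_{\mot}(X,\ZZ/p^n(2))$, and so gives Bloch's exact sequence
\[ 0\to\CH^2(X,1)/p^n\to N_n\to\CH_0(X)[p^n]\to0. \]
These groups are finite. Passing to the limit, $V_p\CH_0(X)$ is the quotient of $N=\Qp\otimes\varprojlim N_n$ by the image of $\reg_X$. It remains to prove that $N$ is orthogonal to $H^1_e(K,H(1))$.

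Choose a flat projective model $\mathcal X$ over $\cO_K$. The map $f\mapsto\exp(pf)$ on its formal completion, followed by the Kummer boundary on the rigid generic fibre, gives compatible homomorphisms
\[ \epsilon_n: H^2(\mathcal X,\cO_{\mathcal X})\to H^2_{\text{\'et}}(X^{\mathrm{an}},\mathbb G_m)\to H^3(X^{\mathrm{an}},\mu_{p^n})=H^3(X,\mu_{p^n}). \]
Let $D\subset X$ be a curve, with closure $\mathcal D$ in $\mathcal X$. The fibres of $\mathcal D$ have dimension $1$, so $H^2(\mathcal D,\cO_{\mathcal D})=0$. By functoriality, every class $\epsilon_n(\eta)$ restricts to zero on $D$, and so has zero cup product with every class supported on $D$. Hence $N$ is orthogonal to the image of $\epsilon=\varprojlim\epsilon_n$.

We claim that this image spans $H^1_e(K,H(1))$. On the pro-\'etale site of $X^{\mathrm{an}}$, let $\mathbb U$ be the inverse limit under $x\mapsto x^p$ of the sheaf of principal units of $\widehat\cO$. The logarithm gives an exact sequence
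\[ 0\to\Qp(1)\to\mathbb U\to\widehat\cO\to0. \]
If $\delta$ is its boundary map, comparison with the Kummer sequence shows that $\epsilon(\eta)=\delta(p\eta)$. Over the point $\Cp$ the sequence is Fontaine's sequence $0\to\Qp(1)\to B\to\Cp\to0$, with $B=(B_{\mathrm{cris}}^+)^{\varphi=p}$.

By \cite[Theorem 5.1]{Sch13} we have $H^i(X_{\Cp},\widehat\cO)=H^i(X_{\Cp},\Qp)\otimes\Cp$. Every such class lifts to $H^i(X_{\Cp},\Qp)\otimes B$, so the boundary maps vanish on $X_{\Cp}$. In degree $2$ the geometric cohomology sequence is therefore
\[ 0\to H(1)\to H\otimes B\to H\otimes\Cp\to0. \]
Consequently $\delta$ is, up to sign, the connecting map
\[ H^2(X,\cO_X)=(H\otimes\Cp)^{\Gal(\overline K/K)}\longrightarrow H^1(K,H(1)), \]
where the equality comes from the Hodge--Tate decomposition. After division by $t$, Fontaine's sequence embeds in the fundamental exact sequence which defines the Bloch--Kato exponential. Moreover $D_{\mathrm{dR}}(H(1))/\Fil^0=H^2(X,\cO_X)$. So this connecting map is the exponential, which proves the claim.
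\end{proof}

\section{Surjectivity of the regulator}

\subsection{The local span of an Euler system}

Let $(z_m)$ be an Euler system for a lattice $T$ in any representation $V$. For $\ell\in\cP$ and $L\subset\QQ(\mu_\ell)$, let $z_L\in H^1(L,T)$ be the corestriction of $z_\ell$.

\begin{definition}
The \emph{local span} of $(z_m)$ is the $E$-subspace $W\subset H^1(\Qp,V)$ generated by $\loc_p z_1$ and the classes $\loc_v z_L$, where $L$ runs over the fields as above in which $p$ splits completely, and $v$ runs over the places of $L$ above $p$.
\end{definition}

\begin{theorem}[Theorem A]\label{thm:span}
Suppose that $V$ is irreducible and pure of weight $\ne-1$, and that the derived Lie algebra $\fs$ of the image of $G_S$ contains an invertible endomorphism of $V$. If $z_1\ne0$ in $H^1(\QQ,V)$, then
\[ \dim W\ge h^0(\Qp,V)+h^0(\RR,V)+1. \]
\end{theorem}

The proof involves no geometry, and is given in \S\ref{sect:proof}.

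\subsection{Asai motives}

We return to the setting of \S\ref{sect:AF}.

\begin{theorem}[Theorem B]\label{thm:surj}
If $\Pi$ is non-degenerate and $\AF(\Pi,j,\chi)\ne0$, then the image of $\reg_{\Qp}$ has codimension at most $e(V)$ in $H^1_g(\Qp,V)$.
\end{theorem}

\begin{proof}
Each $z_L$ is the regulator of a class in $H^3_{\mot}(L)$. If $p$ splits completely in $L$, a place $v\mid p$ is an embedding $L\hookrightarrow\Qp$. Pulling back along it shows that $\loc_vz_L$ lies in the image of $\reg_{\Qp}$. So this image contains $W$. By Lemma \ref{lem:asai} and Theorem \ref{thm:span}, $\dim W\ge h^0(\Qp,V)+3$. By \eqref{eq:dimg}, $\dim H^1_g(\Qp,V)=h^0(\Qp,V)+3+e(V)$.
\end{proof}

\begin{remark}
If $e(V)=0$, the proof shows that $W=H^1_f(\Qp,V)$. The Asai--Flach classes thus satisfy no linear condition at $p$ beyond the Bloch--Kato condition.
\end{remark}

\subsection{Parallel weight two}

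Now take $\lambda=0$ and $j=0$. Let $X$ be a smooth toroidal compactification of $Y_G(U)$, and put $X'=X\times_\QQ\QQ(\mu_r)$, regarded as a surface over $\QQ$. Its first Betti number is zero.

\begin{corollary}\label{cor:chow}
Suppose that $\Pi$ is non-degenerate, $\AF(\Pi,0,\chi)\ne0$ and $e(V)=0$. Then the $(\Pi,\chi)$-parts of $\coker(\reg_{X'_{\Qp}})$ and of $V_p\CH_0(X'_{\Qp})$ vanish.
\end{corollary}

\begin{proof}
Let $\partial=X'-Y$. The intersection form on the components of $\partial$ is negative definite. Their classes therefore span a direct summand $D$ of $H^2(X'_{\Qbar},\Qp(1))$, which is a permutation module. By Kummer theory, $H^1(\Qp,D(1))$ is spanned by regulators of constant functions on boundary curves.

So the cokernel is unchanged if we replace $H^2(X'_{\Qbar})$ by its image in $H^2(Y_{\Qbar})$. This image contains the cuspidal part, and the closures of the Hecke correspondences act on it in the usual way. Hence the cokernel is a Hecke module, and so is its submodule $V_p\CH_0(X'_{\Qp})$ from Proposition \ref{prop:bloch}. It is enough to treat the cokernel.

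Choose a spherical Hecke operator $t$ which kills $H^3(Y_{\Qbar},\Qp)$ and is invertible on the $\Pi$-part. Let $\xi\in\CH^2(Y_{\Qp},1)\otimes\QQ$. The obstruction to extending $t\xi$ over $X'_{\Qp}$ lies in $\CH_0(\partial_{\Qp})\otimes\QQ$. Geometrically $\partial$ is a union of rational curves, so this group injects into $H^4_\partial(X'_{\Qbar},\Qp(2))$. The image of the obstruction there is the boundary of the class of $t\xi$ in $H^3(Y_{\Qbar},\Qp(2))$, which is zero. Thus $t\xi$ extends.

It follows that the regulators for $X'_{\Qp}$ and for $Y_{\Qp}$ have the same span in $H^1_g(\Qp,V)\otimes\check\Pi_f^U$. This span is stable under the full Hecke algebra, so it equals $W'\otimes\check\Pi_f^U$ for some subspace $W'$. The space $W'$ contains the image of $\reg_{\Qp}$, which is all of $H^1_g(\Qp,V)$ by Theorem \ref{thm:surj}.
\end{proof}

\section{Hida families}

In this section $p$ splits in $F$. Let $\Pi_0$ be a non-CM ordinary cuspidal representation whose conductor $\fN$ is prime to $p$ and does not divide $6\Delta_F$.

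\subsection{Points of weight $(2,2)$}

We recall from \cite[\S3]{LS25} the levels $K_n$, the $3$-dimensional group $\fS$ (a quotient of the diagonal torus of $G(\Zp)$) with its open subgroups $\fS_n$, and the ring $\Lambda=\cO[[\fS]]$. The modules
\[ H^i_\infty=e'_{\ord}H^i_{\Iw}(Y_G(K_\infty)_{\Qbar},\cO)(2) \]
are finitely generated over $\Lambda$. The ordinary cohomology of weight $\lambda$ and level $K_n$ is the abutment of a spectral sequence with terms $\operatorname{Tor}^{\Lambda_n}_*(H^*_\infty,\cO[\lambda])$, where $\Lambda_n=\cO[[\fS_n]]$ \cite[Theorems 3.1.5 and 3.2.1]{LS25}.

By \cite[Theorem 3.3.2]{LS25}, $\Pi_0$ lies in a family $\uPi$ over a small polydisc $\cC=\operatorname{Max}A$ in weight space. The family comes with a direct summand $M(\uPi)^*$ of $H^2_\infty\otimes_\Lambda A$, free of rank $4$, which specializes to $M_E(\Pi[\lambda])^*$ at each classical $\lambda\in\cC$.

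Let $\II\subset A$ be the $\Lambda$-algebra generated by the Hecke eigenvalues, and let $\MM$ be the image of $H^2_\infty$ in $M(\uPi)^*$. Then $\II$ is a domain, finite over the image $\cO[[T_1,T_2,T_3]]$ of $\Lambda$, and $\MM$ is a finitely generated $\II$-module. The classical points of $\cC$ are Zariski-dense in $\Spec\II$.

\begin{definition}
A continuous $\cO$-algebra homomorphism $P:\II\to\Qbar_p$ has \emph{weight $(2,2)$} if its restriction $\varepsilon_P$ to $\fS$ has finite order. We write $\MM_P=\MM\otimes_{\II,P}\Qbar_p$.
\end{definition}

\begin{lemma}\label{lem:points}
Fix $m\ge0$. For every $P$ of weight $(2,2)$ outside a proper closed subset of $\Spec\II$, the following hold.
\begin{enumerate}
\item If $\varepsilon_P$ is trivial on $\fS_n$, the map $H^2_\infty\to\MM_P$ factors through $H^2(Y_G(K_n)_{\Qbar},\Qbar_p(2))$.
\item We have $\MM_P\cong M(\Pi_P)^*$ for a non-degenerate cuspidal $\Pi_P$ of weight $\lambda=0$.
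\item We have $e(\MM_P\otimes\chi)=0$ for every character $\chi$ modulo $p^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a dense open subset of our component of $\Spec\Lambda[1/p]$, all the $H^i_\infty$ are locally free. At characters in this set the higher Tor groups vanish, so the fibre of $H^2_\infty$ is the corresponding eigenspace in the ordinary cohomology of finite level. This gives (1).

At a classical $\lambda\in\cC$ in the same open set, the fibre of $\MM$ is a quotient of the $4$-dimensional eigenspace of $\Pi[\lambda]$. Since $\MM$ spans $M(\uPi)^*$, its generic rank is exactly $4$.

There are finitely many quadratic characters $\theta$ of $F$ unramified outside $p\fN\infty$. For each one, choose a prime $\mathfrak q\nmid p\fN$ with $\theta(\mathfrak q)=-1$ at which $\Pi_0$ has non-zero $\mathcal T_{\mathfrak q}$-eigenvalue. Inverting these elements of $\II$ excludes all CM points.

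At a classical point with $k_1\ne k_2$, the adjoints of $\rho$ and $\rho^\sigma$ have different Hodge--Tate weights. So for some split prime $\mathfrak l\mathfrak l'$ the element $\mathcal T_{\mathfrak l}^2\mathcal S_{\mathfrak l}^{-1}-\mathcal T_{\mathfrak l'}^2\mathcal S_{\mathfrak l'}^{-1}$ of $\II$ is non-zero. Inverting it excludes the remaining degenerate points. By Lemma \ref{lem:asai}, the fibres of $\MM$ are now absolutely irreducible at a dense set of points, hence on a dense open set. An irreducible $4$-dimensional quotient of the cohomology belongs to the cuspidal part, and (2) follows.

Since $U_p'$ acts invertibly on $\MM_P$, the component of $\Pi_P$ at $p$ is a constituent of a principal series whose inducing character extends $\varepsilon_P^{\pm1}$. Let $\mu_1,\dots,\mu_4$ be the cocharacters of $G_{\Qp}=\GL_2\times\GL_2$ given in each factor by $\operatorname{diag}(x,1)$ or $\operatorname{diag}(1,x)$. By local-global compatibility, inertia acts on the Weil--Deligne representation of $\MM_P$ at $p$ through the characters $(\varepsilon_P\circ\mu_i)^{\pm1}$.

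The elements $\mu_i(1+p^{m+1})$ have infinite order in $\fS$, as one sees from the norm of the determinant. So we may invert $[\mu_i(1+p^{m+1})]-1\in\II$ for each $i$. Then $D_{\mathrm{cris}}((\MM_P\otimes\chi)^\vee)=0$, which gives (3).
\end{proof}

\subsection{Non-vanishing in families}

Let $z_\infty\in H^1_{\Iw}(\QQ(\mu_{p^\infty}),H^2_\infty)$ be the class of \cite[Definition 5.2.2]{LS25}, and let $\mathbf z$ be its image in the Iwasawa cohomology of $\MM$. We use three of its properties.
\begin{enumerate}
\item[(a)] By construction, the image of $z_\infty$ at level $K_n$ over $\QQ(\mu_{p^n})$ is $(U_p')^{-n}e'_{\ord}$ applied to the smoothed Asai--Flach class for the level datum $(K_n,\fN p^n,p^n)$.
\item[(b)] For classical $\lambda\in\cC$ and $0\le j\le\min(k_1,k_2)$, the specialization of $\mathbf z$ at $(\lambda,h)$ is a scalar multiple of the Asai--Flach class of $\Pi[\lambda]$ of level $\fN$, the scalar including the smoothing factor \cite[Theorem C]{LS25}.
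\item[(c)] Replacing $\lambda$ by $\lambda_t=\lambda+(0,0,t,t)$ only shifts the cyclotomic variable by $2t$ \cite[Theorem 5.3.2 and Remark 5.4.4]{LS25}.
\end{enumerate}

\begin{theorem}[Grossi--Loeffler--Zerbes]\label{thm:GLZ}
For a Zariski-dense set of classical $\lambda\in\cC$, the specialization $\mathbf z_\lambda$ is not killed by any non-zero element of $\cO[[\Zp^\times]]$.
\end{theorem}

\begin{proof}
By (c), the assertion depends only on $(k_1,k_2)$. For all but finitely many pairs in a small neighbourhood, \cite[Theorems C and D]{GLZ25} show that Perrin-Riou's regulator sends $\mathbf z_\lambda$ to the $p$-adic Asai $L$-function, up to a non-zero constant and the smoothing factor. That function interpolates the Asai $L$-values at the integers $k_2+2\le s\le k_1+1$.

If $k_1-k_2$ is large, each residue class modulo $p-1$ contains such an $s$ far inside the range of absolute convergence. There the $L$-value is non-zero, and the interpolation and smoothing factors are non-zero for reasons of weight. So the image of $\mathbf z_\lambda$ is not a zero-divisor.
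\end{proof}

\begin{corollary}\label{cor:nontors}
No non-zero element of $\II[[\Zp^\times]]$ kills $\mathbf z$. For each finite-order character $\chi:\Zp^\times\to\cO^\times$, no non-zero element of $\II$ kills the specialization $\mathbf z_\chi\in H^1(\QQ,\MM\otimes\chi)$.
\end{corollary}

\begin{proof}
An element killing $\mathbf z$ vanishes at every $\lambda$ in Theorem \ref{thm:GLZ}, so it is zero. Suppose that $f\in\II$ kills $\mathbf z_\chi$, and take such a $\lambda$. The weight $\lambda_t$ lies in $\cC$ for all sufficiently divisible $t$. The class $\mathbf z_\lambda$ vanishes at only finitely many characters. So by (c), the specialization of $\mathbf z_\chi$ at $\lambda_t$ is non-zero for all but finitely many $t$. Hence $f(\lambda_t)=0$ for these $t$, and $f(\lambda)=0$ by continuity. Thus $f=0$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $R$ be a domain, $N$ a finitely generated $R$-module with a linear action of a group $\Gamma$, and $z\in H^1(\Gamma,N)$ a non-torsion class. There is a non-zero $\Delta\in R$ such that $z$ has non-zero image in $H^1(\Gamma,N\otimes_Rk)$ for every homomorphism from $R$ to a field $k$ which does not kill $\Delta$.
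\end{lemma}

\begin{proof}
Represent $z$ by a cocycle. The equations $(g-1)v=z(g)$, for $g\in\Gamma$, have no common solution in $N\otimes\operatorname{Frac}R$. (In our applications $R$ is Noetherian, so the torsion of $N$ has a non-zero annihilator, and we assume this.) As this space is finite-dimensional, finitely many of the equations, for $g_1,\dots,g_a$ say, already have no solution. So there is a linear form $f:N^a\to R$ which kills all the vectors $((g_i-1)v)_i$ and has $\Delta=f((z(g_i))_i)\ne0$. If $z$ becomes a coboundary over $k$, then $\Delta$ maps to zero in $k$.
\end{proof}

\subsection{Regulators and zero-cycles in families}

\begin{theorem}[Theorem C]\label{thm:main}\
\begin{enumerate}
\item Let $K=\Qp(\mu_{p^m})$. There is a proper closed subset $Z\subset\Spec\II$ with the following property. Let $P\notin Z$ have weight $(2,2)$, let $n\ge\max(m,1)$ be such that $\varepsilon_P$ is trivial on $\fS_n$, and let $X$ be a smooth toroidal compactification of $Y_G(K_n)$. Then the $\Pi_P$-parts of $\coker(\reg_{X_K})$ and of $V_p\CH_0(X_K)$ vanish.
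\item There is a non-zero-divisor $\Delta\in\II[[\Zp^\times]]$ such that $\reg_{\Qp}$ surjects onto
\[ H^1_g\big(\Qp,M_E(\Pi[\lambda])^*(-h)\big) \]
whenever $\lambda\in\cC$ is classical, $k_1\ne k_2$, $0\le j\le\min(k_1,k_2)$ and $\Delta(\lambda,h)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we may suppose that $E$ contains the values of all characters $\chi$ modulo $p^m$. By Corollary \ref{cor:nontors}, Lemma \ref{lem:spec} applies to each $\mathbf z_\chi$ and gives a non-zero $\Delta_\chi\in\II$. Let $Z$ be the union of their zero loci and the closed set of Lemma \ref{lem:points}.

For $P\notin Z$, the image of $\mathbf z_\chi$ in $H^1(\QQ,\MM_P\otimes\chi)$ is non-zero. By (a) and Lemma \ref{lem:points}, this image is a multiple of $\AF(\Pi_P,0,\chi)$, for the level datum $(K_n,\fN p^n,p^n)$ and the linear form defining the quotient $\MM_P$. So Corollary \ref{cor:chow} applies to each $\chi$. Summing over $\chi$ amounts to taking invariants under $\Gal(\Qp(\mu_{p^n})/K)$, and this recovers the groups for $X_K$.

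For (2), apply Lemma \ref{lem:spec} to each of the $p-1$ factors of $\II[[\Zp^\times]]$. Multiply the resulting element by the Hecke eigenvalues used to exclude CM points in Lemma \ref{lem:points}. If $\Delta(\lambda,h)\ne0$ and $k_1\ne k_2$, then $\Pi[\lambda]$ is non-degenerate, and $\AF(\Pi[\lambda],j,1)\ne0$ by (b). Also $V^\vee$ is crystalline, with Frobenius eigenvalues of weight $k_1+k_2-2j>0$, so $e(V)=0$. We conclude by Theorem \ref{thm:surj}.
\end{proof}

\begin{remark}
The set $Z$ lies above the zero locus of a non-zero element of $\cO[[T_1,T_2,T_3]]$. By Weierstrass preparation and induction on the number of variables, such an element vanishes at $O(p^{2n})$ of the points $(\zeta_1-1,\zeta_2-1,\zeta_3-1)$ with $\zeta_i\in\mu_{p^n}$. This is the count stated in the introduction.
\end{remark}

\section{Proof of the local span theorem}\label{sect:proof}

We keep the hypotheses of Theorem \ref{thm:span}. For $m\ge1$, the field
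\[ \Omega_m=M\big(\mu_{mp^\infty},\ q^{1/p^\infty}:q\in S\big) \]
is metabelian over $M$. The algebra $\fs$ is semisimple, because $V$ is irreducible. So the Lie algebra of the image of $\Gal(\Qbar/\Omega_m)$ contains $\fs$. Exponentiating a small invertible element of $\fs$, we obtain
\begin{equation}\label{eq:gamma}
 \gamma_m\in\Gal(\Qbar/\Omega_m)\quad\text{with}\quad\det(1-\gamma_m\mid V)\ne0.
\end{equation}

\subsection{Primes away from $p$}

\begin{lemma}\label{lem:unram}
For $q\in S$ different from $p$, the image of $z_m$ in $H^1(\QQ(\mu_m),V)$ is unramified at every place $v\mid q$.
\end{lemma}

\begin{proof}
Choose an element fixing $M(\mu_{mp^\infty})$ which acts with infinite order on the $p$-power roots of $q$. Multiplying $\gamma_m$ by a sufficiently divisible power of it, we obtain $\gamma$ which fixes $M(\mu_{mp^\infty})$, moves $q^{1/p^a}$ for some $a$, and still satisfies $u:=\det(1-\gamma\mid V)\ne0$.

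For large $n$, choose a prime $\ell\notin S$ whose Frobenius agrees with $\gamma$ on $T/p^n$ and on $M(\mu_{mp^n},q^{1/p^a})$. Then $\ell\in\cP$ and $\ell\equiv1\bmod mp^n$, and $u_\ell$ has the same valuation as $u$. Also $q$ is not a $p^a$-th power modulo $\ell$, so its order modulo $\ell$ is divisible by $p^{n-a}$. The norm relation therefore shows that, for every $b$, the class $u\loc_vz_m$ is a corestriction from the unramified extension of degree $p^b$.

Let $I$ be the inertia group at $v$, and $\phi$ a Frobenius. The module $H^1(I,T)$ is finitely generated, so its submodules of $\phi^{p^b}$-invariants are constant for $b\ge b_0$. Corestriction acts on them by $\sum_{i<p^b}\phi^i$. Hence the image of $uz_m$ lies in $p^{b-b_0}H^1(I,T)$ for all $b\ge b_0$, and so is zero.
\end{proof}

\subsection{A commutator}

Let $\Sel\subset H^1(G_S,V)$ consist of the classes which lie in $W$ at $p$ and are unramified elsewhere. Define $\Sel^\perp\subset H^1(G_S,V^\vee)$ in the same way, using the annihilator $W^\perp$ of $W$. Neither $V$ nor $V^\vee$ has global invariants, so the Greenberg--Wiles formula reads
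\[ \dim\Sel-\dim\Sel^\perp=\dim W-h^0(\Qp,V)-h^0(\RR,V). \]
By Lemma \ref{lem:unram}, $z_1$ is a non-zero element of $\Sel$. It is therefore enough to show that $\Sel^\perp=0$.

Suppose not, and put $\gamma=\gamma_1$. Let $x:G_S\to T$ be a cocycle representing $z_1$, and let $s:G_S\to T^\vee$ be a cocycle representing a non-zero element of $\Sel^\perp$. The operator $\gamma-1$ is invertible on $V^\vee$. So after scaling $s$ and changing it by a coboundary, we may assume that
\[ s(\gamma)=0. \]
The local Tate pairings take values in the torsion-free module $\cO$. Thus, by Lemma \ref{lem:unram} and the definition of $W$, for all $q\in S$ we have
\begin{equation}\label{eq:orth}
 \langle\loc_qz_1,\loc_qs\rangle=0,\qquad\langle\loc_vz_L,\loc_qs\rangle=0\quad(v\mid q),
\end{equation}
the second for every $L$ in which all the primes of $S$ split completely.

The group $H^2(G_S,\cO(1))$ injects into $\bigoplus_{q\in S}H^2(\QQ_q,\cO(1))$. So $x\cup s=d\eta$ for a continuous cochain $\eta:G_S\to\cO(1)$; that is,
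\begin{equation}\label{eq:eta}
 \eta(gg')=\eta(g)+g\eta(g')-\langle x(g),gs(g')\rangle.
\end{equation}

\begin{lemma}\label{lem:kappa}
There is $\kappa\in\Gal(\Qbar/\Omega_1)$ acting trivially on $V$, with $s(\kappa)=0$ and $\eta(\kappa)\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subset\Gal(\Qbar/\QQ)$ be the subgroup acting trivially on $V$, $M$ and $\mu_{p^\infty}$. The quotient $\mathcal G$ is a $p$-adic Lie group whose Lie algebra is reductive with derived algebra $\fs$. Since $\fs$ has no invariants in $V$ or $V^\vee$, Whitehead's lemma and Lazard's comparison theorem give $H^1(\mathcal G,V)=H^1(\mathcal G,V^\vee)=0$. Hence $x$ and $s$ restrict to non-zero equivariant homomorphisms on $\mathcal N$.

The image of $(x,s)|_{\mathcal N}$ is a lattice in a $\Qp[\mathcal G]$-submodule of $V\oplus V^\vee$. The two summands have different weights, so they have no common constituent over $\Qp$. This submodule is therefore a direct sum of non-zero submodules of $V$ and of $V^\vee$. By irreducibility, these span $V$ and $V^\vee$ over $E$. So we can find $g,g'\in\mathcal N$ with $s(g)=0$ and $\langle x(g),s(g')\rangle\ne0$.

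Put $\kappa=gg'g^{-1}g'^{-1}$. It fixes $\Omega_1$, which is abelian over $M(\mu_{p^\infty})$, and $x(\kappa)=s(\kappa)=0$. Applying \eqref{eq:eta} to $gg'=\kappa g'g$ gives
\[ \eta(\kappa)=\eta(gg')-\eta(g'g)=-\langle x(g),s(g')\rangle\ne0.\qedhere \]
\end{proof}

By \eqref{eq:eta}, $\eta(\gamma\kappa)=\eta(\gamma)+\eta(\kappa)$. Replacing $\gamma$ by $\gamma\kappa$ if necessary, we may assume that $\gamma$ satisfies \eqref{eq:gamma} with $m=1$, and that
\begin{equation}\label{eq:final}
 s(\gamma)=0,\qquad\eta(\gamma)\ne0.
\end{equation}

\subsection{Global reciprocity}

Fix $n\ge1$, and put $R=\cO/p^n$. By the Chebotarev theorem there is a prime $\ell\notin S$ with a Frobenius element $\phi$ such that $\phi$ and $\gamma$ act in the same way on $T/p^n$ and on $M(\mu_{p^n},q^{1/p^n}:q\in S)$, and
\[ s(\phi)\equiv s(\gamma),\qquad\eta(\phi)\equiv\eta(\gamma)\pmod{p^n}. \]
Then $\ell\in\cP$ and $\ell\equiv1\bmod p^n$. Let $L\subset\QQ(\mu_\ell)$ be the subfield of degree $p^n$, and choose an isomorphism $\psi:\Gal(L/\QQ)\cong\ZZ/p^n$. Each $q\in S$ is a $p^n$-th power modulo $\ell$, so it splits completely in $L$.

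By Shapiro's lemma, $z_L$ is a class in $H^1(G_{S\cup\{\ell\}},T\otimes\cO[\Gal(L/\QQ)])$ with augmentation $u_\ell z_1$. Apply the ring homomorphism
\[ \cO[\Gal(L/\QQ)]\to R[\epsilon]/\epsilon^2,\qquad g\mapsto1+\psi(g)\epsilon. \]
After adjusting by a coboundary, we obtain a cocycle $u_\ell x+\epsilon y$, where $y$ is a cochain with values in $T/p^n$ and $dy=-u_\ell\,\psi\cup x$. Since $d(\psi\cup\eta)=-\psi\cup x\cup s$, the cochain
\[ w=y\cup s-u_\ell\,\psi\cup\eta \]
is a $2$-cocycle on $G_{S\cup\{\ell\}}$ with values in $R(1)$. We compute its local invariants.

At $q\in S$, the character $\psi$ vanishes on the decomposition group. There $y$ is a cocycle, and its class is an integral linear combination of the classes $\loc_vz_L$ for $v\mid q$. So the invariant is zero by \eqref{eq:orth}. At finite places outside $S\cup\{\ell\}$ the invariant is zero because $w$ is unramified, and at infinity it is zero because $p$ is odd.

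At $\ell$, the cocycle $s$ is unramified and $s(\phi)\equiv0$, so $s$ vanishes modulo $p^n$ on the whole decomposition group. There $w=-u_\ell\,\psi\cup\eta$, and $\eta$ is an unramified homomorphism by \eqref{eq:eta}. The character $\psi$ is totally ramified of order $p^n$, so it generates $H^1(\QQ_\ell,R)/H^1_{\mathrm{ur}}(\QQ_\ell,R)$. By local duality, the invariant at $\ell$ vanishes if and only if $u_\ell\,\eta(\phi)=0$ in $R(1)$.

The sum of the invariants is zero. Since $u_\ell\equiv\pm\det(1-\gamma\mid V)\bmod p^n$, we conclude that
\[ \det(1-\gamma\mid V)\,\eta(\gamma)\equiv0\pmod{p^n}. \]
As $n$ is arbitrary, this contradicts \eqref{eq:gamma} and \eqref{eq:final}. Hence $\Sel^\perp=0$, and Theorem \ref{thm:span} is proved.\qed

\end{document}
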